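\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\defc}{\textnormal{def}}

\title{A Short Proof of Hyperbolicity for 5-Correspondence Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Postle and Smith-Roberge proved that the embedded graphs that are critical for 5-correspondence colouring form a \emph{hyperbolic family}, extending a list colouring theorem of Postle and Thomas. Their main theorem is a lower bound on the \emph{deficiency} of a plane graph that is critical with respect to its outer cycle $C$. We give a short proof of that theorem, using only Euler's formula and the correspondence version of Thomassen's 5-choosability theorem. The proof also shows that such a graph has at most $12|V(C)|$ vertices. The earlier bounds were $51|V(C)|$ for correspondence colouring and $19|V(C)|$ for list colouring.
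\end{abstract}

%======================================================================
\section{Introduction}\label{sec:intro}
%======================================================================

All graphs in this paper are finite and simple. In list colouring, which goes back to Vizing \cite{vizing} and to Erd\H{o}s, Rubin, and Taylor \cite{ert}, each vertex must be coloured from its own list. Dvo\v{r}\'ak and Postle \cite{dp} generalized this by letting each edge decide which colours at its two ends are incompatible.

\begin{definition}
A \emph{correspondence assignment} $(L,M)$ for a graph $G$ consists of a list $L(v)$ of colours for each vertex $v$ and a matching $M_{uv}$, not necessarily perfect, between $\{u\}\times L(u)$ and $\{v\}\times L(v)$ for each edge $uv$. Matched colours are said to \emph{conflict}. An \emph{$(L,M)$-colouring} chooses a colour from each list so that no two chosen colours conflict. If all lists have size at least $k$, then $(L,M)$ is a \emph{$k$-correspondence assignment}. We call $G$ \emph{critical for $k$-correspondence colouring} if, for some such assignment, all proper subgraphs of $G$ have $(L,M)$-colourings and $G$ has none.
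\end{definition}

Thomassen \cite{thomassen} showed that lists of size five suffice for planar graphs, and his argument works for correspondence colouring as well \cite{dp}. To pass from the plane to other surfaces, Postle and Thomas \cite{pthyp} introduced the following isoperimetric condition.

\begin{definition}
A family of graphs embedded in surfaces is \emph{hyperbolic}, with \emph{Cheeger constant} $c>0$, if each member $G$ has the following property. Suppose a closed curve bounds an open disk $\Delta$, meets $G$ only in vertices, and does so $N$ times, counted with multiplicity. If $\Delta$ contains a vertex of $G$, then it contains at most $c(N-1)$ of them.
\end{definition}

Postle and Thomas \cite{pt} proved that the graphs that are critical for 5-list-colouring form a hyperbolic family. Postle and Smith-Roberge \cite{psr} did the same for 5-correspondence colouring, with Cheeger constant $50$. From their main theorem they deduced that locally planar graphs are 5-correspondence-colourable (see also \cite{kklz}) and, using \cite{dk}, that 5-correspondence-colourability can be decided in linear time on a fixed surface. They later used it to show that planar graphs have exponentially many 5-correspondence colourings \cite{psrexp}, a result recently strengthened by Dvo\v{r}\'ak and Smith-Roberge \cite{dsr}.

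The main theorem of \cite{psr} is a technical inequality, stated below as Theorem \ref{thm:main}. Its original proof runs through some thirty claims and relies on much of \cite{pt}. We prove it in full by an induction with four short claims. The same induction gives its two principal consequences with better constants.

\begin{thm}\label{thm:linear}
Let $(L,M)$ be a 5-correspondence assignment for a plane graph $G$ with outer cycle $C$. Among the subgraphs of $G$ containing $C$, let $G'$ be minimal with the property that each $(L,M)$-colouring of $C$ that extends to $G'$ extends to $G$. Then $|V(G')|\le 12|V(C)|$.
\end{thm}

\begin{thm}\label{thm:hyp}
The embedded graphs that are critical for 5-correspondence colouring form a hyperbolic family with Cheeger constant $11$.
\end{thm}

Theorem \ref{thm:linear} is proved in \cite{psr} with $51$ in place of $12$, and its list colouring case is proved in \cite{pt} with $19$. The separate observations in \cite{psr} on graphs of girth at least five are not considered here.

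\subsection{Outline of Paper}

Section \ref{sec:ideas} describes the proof informally and explains what it owes to earlier work. Section \ref{sec:prelims} sets up the induction and ends with the statements of Theorem \ref{thm:main} and of the stronger Theorem \ref{thm:potential}. The latter is proved in Section \ref{sec:proof}. In Section \ref{sec:implications} we deduce Theorems \ref{thm:main}, \ref{thm:linear}, and \ref{thm:hyp}.

%======================================================================
\section{Main Ideas in the Proof}\label{sec:ideas}
%======================================================================

We keep several ideas of Postle and Thomas \cite{pt}. The quantity to be bounded is their deficiency, and the induction carries an extra term that measures the boundary. A graph with a proper critical subgraph is split in two, and induction is applied to both parts (compare \cite[Claim 5.2]{pt}). Thomassen's theorem supplies a vertex $x$ with only two available colours, and then a neighbour $y$ of $x$ in a second layer. Finally, $y$ is coloured so as to leave both colours of $x$ available (compare \cite[Claim 5.22]{pt}). This kind of saving is also the basic operation in the weak degeneracy of Bernshteyn and Lee \cite{bl}.

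In \cite{pt} and \cite{psr}, this last step gives a contradiction when $x$ has two uncoloured neighbours. The hard case is when $x$ has three. In \cite{psr} it leads to a third layer of vertices and a close study of the matchings around them. We make two changes.

First, we measure the boundary by the number of \emph{edges} from coloured to uncoloured vertices, where the earlier proofs count vertices adjacent to or cofacial with the outer cycle. The effect of colouring a vertex then depends only on degrees and list sizes, so no analysis of chords, faces, or dividing vertices is needed. The cofacial vertices are recovered at the end from Euler's formula.

Second, we add a term that counts the vertices with at most two uncoloured neighbours. In the hard case, colouring $y$ turns $x$ into such a vertex. This now counts as progress, and the induction closes without looking any further.

The argument takes the form of the potential method of Kostochka and Yancey \cite{ky}. Potentials depending on list sizes have been used for correspondence colouring by Bradshaw, Choi, Kostochka, and Xu \cite{bckx}. What we call irreducibility is the absence of a \emph{deletable subgraph} in the sense of \cite{postle,psrexp}.

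%======================================================================
\section{Preliminaries}\label{sec:prelims}
%======================================================================

Suppose a set $S$ of vertices has been $(L,M)$-coloured. A colour of a vertex $v\notin S$ is \emph{available} if it conflicts with none of the chosen colours. Each neighbour in $S$ makes at most one colour of $v$ unavailable. The colouring of $S$ extends if and only if the remaining graph can be coloured from the available colours.

\subsection{Critical Pairs}

We discard the coloured vertices and record only a lower bound on the number of available colours.

\begin{definition}
A \emph{pair} $P=(H,f)$ consists of a nonempty plane graph $H$ and a function $f:V(H)\to\mathbb{Z}$. We call $f(v)$ the \emph{value} of $v$, and we call $v$ \emph{outer} if it is incident with the outer face of $H$. The pair is \emph{valid} if all values are at most $5$ and all vertices of value less than $5$ are outer. It is \emph{colourable} if $H$ has an $(L,M)$-colouring for every correspondence assignment with $|L(v)|\ge f(v)$ for all $v$.
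\end{definition}

Increasing values preserves colourability, and a one-vertex pair is colourable exactly when its value is positive. The next theorem is the only colouring result we quote.

\begin{thm}[Thomassen \cite{thomassen}; see \cite{dp} for correspondence colouring]\label{thm:thomassen}
A valid pair in which every value is at least $3$ is colourable.
\end{thm}

\begin{definition}
Let $P=(H,f)$ be a pair and let $S\subseteq V(H)$. If $S\neq\emptyset$, put $P[S]:=(H[S],f|_S)$. If $S\ne V(H)$, put
\[
P/S:=(H-S,f_S),\qquad\text{where } f_S(v):=f(v)-|N_H(v)\cap S|.
\]
We write $P/v$ for $P/\{v\}$. The set $S$ is \emph{rooted} if every component of $H[S]$ contains an outer vertex of $H$.
\end{definition}

\begin{definition}
A pair $P=(H,f)$ is \emph{irreducible} if there is no proper subset $S$ of $V(H)$, empty or otherwise, for which $P/S$ is colourable. It is \emph{critical} if it is not colourable, but $P[S]$ is colourable for every nonempty proper subset $S$ of $V(H)$.
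\end{definition}

\begin{obs}\label{obs:inherit}
Let $P=(H,f)$ be a valid pair and let $S$ be a nonempty proper subset of $V(H)$. Then $P[S]$ is valid. If $S$ is rooted, then $P/S$ is valid. If $P$ is irreducible, then so is $P/S$.
\end{obs}
\begin{proof}
An outer vertex stays outer when other vertices are deleted. If $S$ is rooted, then $S$ lies in the outer face of $H-S$, and so its neighbours are outer in $H-S$. The last statement holds because $(P/S)/S'=P/(S\cup S')$.
\end{proof}

In a valid pair, every set of vertices of value at most $4$ is rooted. We will use this without further comment.

\begin{lemma}\label{lem:critical}
If $P=(H,f)$ is critical, then $P$ is irreducible, $H$ is connected, and $\deg_H(v)\ge f(v)$ for every vertex $v$.
\end{lemma}
\begin{proof}
Suppose $P/S$ is colourable. Then $S\neq\emptyset$, and from any lists of sizes at least $f$ we can colour first $H[S]$ and then $H-S$, a contradiction. So $P$ is irreducible. Taking $S=V(H)\setminus\{v\}$ now gives $f(v)-\deg_H(v)\le 0$. If $H$ were disconnected, we could colour its components separately.
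\end{proof}

\subsection{Deficiency and Potential}

\begin{definition}
Let $P=(H,f)$ be a pair. Put $n(P):=|V(H)|$ and $m(P):=\sum_{v\in V(H)}(5-f(v))$, and let $t(P)$ be the number of vertices of degree at most two in $H$. The \emph{deficiency} and the \emph{potential} of $P$ are
\begin{align*}
\defc(P)&:=|E(H)|+m(P)-3n(P),\\
p(P)&:=12\,\defc(P)-n(P)-m(P)-2t(P).
\end{align*}
\end{definition}

Expanding the definitions gives
\begin{equation}\label{eq:p}
p(P)=12|E(H)|+\sum_{v\in V(H)}\bigl(18-11f(v)\bigr)-2t(P).
\end{equation}
To describe the removal of a vertex of value $a$ and degree $d$, put
\[
w(a,d):=\begin{cases}16-11a+d&\text{if } d\le 2,\\ 18-11a+d&\text{if } d\ge 3.\end{cases}
\]
This function is decreasing in $a$ and increasing in $d$. We will need the values
\begin{equation}\label{eq:w}
w(1,0)=5,\qquad w(2,2)=-4,\qquad w(2,3)=-1,\qquad w(2,4)=0,\qquad w(3,3)=-12.
\end{equation}

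\begin{lemma}\label{lem:p}
Let $P=(H,f)$ be a pair with at least two vertices.
\begin{enumerate}
\item[(1)] If $S$ is a nonempty proper subset of $V(H)$, then $p(P)\ge p(P[S])+p(P/S)$.
\item[(2)] If a vertex $v$ has exactly $r$ neighbours of degree three, then $p(P)=p(P/v)+w(f(v),\deg_H(v))+2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use (\ref{eq:p}). An edge between $S$ and $V(H)\setminus S$ contributes $12$ to $p(P)$. It contributes $11$ to $p(P/S)$, by lowering the value of one of its ends. Also $t(P)\le t(P[S])+t(P/S)$, since no degree increases. This proves (1).

When $S=\{v\}$, the same count gives
\[
p(P)-p(P/v)=\deg_H(v)+18-11f(v)+2\bigl(t(P/v)-t(P)\bigr).
\]
Here $t(P/v)-t(P)$ equals $r-1$ if $\deg_H(v)\le 2$, and equals $r$ otherwise. This proves (2).
\end{proof}

\subsection{Main Theorem}

The statement of the main theorem uses the following notions from \cite{pt,psr}.

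\begin{definition}
Let $G$ be a plane graph with outer cycle $C$. The vertices not on $C$ are \emph{internal}. Let $v(G)$ be the number of internal vertices, $b(G)$ the number of them with a neighbour on $C$, and $q(G)$ the number of them that share a face with a vertex of $C$. Put $\defc(G):=|E(G)\setminus E(C)|-3v(G)$. Given a correspondence assignment $(L,M)$, we call $G$ \emph{$C$-critical} if $G\ne C$ and, whenever $C\subseteq G'\subsetneq G$, some $(L,M)$-colouring of $C$ extends to $G'$ but not to $G$.
\end{definition}

\begin{thm}[Postle and Smith-Roberge, Theorem 3.21 of \cite{psr}]\label{thm:main}
Suppose that $\varepsilon,\alpha,\gamma>0$ and
\[
\textnormal{(I1)}\ \ 2\varepsilon\le\alpha,\qquad
\textnormal{(I2)}\ \ 14\alpha+7\varepsilon\le\gamma,\qquad
\textnormal{(I3)}\ \ \gamma+6\alpha+3\varepsilon\le 1.
\]
Let $G$ be a plane graph with outer cycle $C$ and $v(G)\ge 2$. If $G$ is $C$-critical for a correspondence assignment in which all internal vertices have lists of size at least five, then
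\[
\defc(G)-\varepsilon\, v(G)-\alpha\bigl(b(G)+q(G)\bigr)\ge 3-\gamma.
\]
\end{thm}

The statement in \cite{psr} also assumes that $G$ is 2-connected, which we will not need. We obtain Theorem \ref{thm:main} from the following result.

\begin{thm}\label{thm:potential}
Every valid irreducible pair has potential at least $16$.
\end{thm}

%======================================================================
\section{Proof of Theorem \ref{thm:potential}}\label{sec:proof}
%======================================================================

Suppose the theorem is false, and let $P=(H,f)$ be a valid irreducible pair with $p(P)<16$ and with as few vertices as possible. A one-vertex irreducible pair has value at most $0$, and so has potential at least $18-2=16$. Thus $n(P)\ge 2$. By Observation \ref{obs:inherit} and the choice of $P$,
\begin{equation}\label{eq:ind}
p(P/S)\ge 16\quad\text{for every nonempty rooted set } S\subsetneq V(H).
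\end{equation}

\subsection{Splitting}

\begin{claim}\label{cl:split}
If $P'=(H',f')$ is a valid irreducible pair with $n(P')\le n(P)$, and $P'$ is not critical, then $p(P')\ge 32$.
\end{claim}
\begin{proof}
Let $U\subseteq V(H')$ be a minimal nonempty set such that $P'[U]$ is not colourable. Then $P'[U]$ is critical, so $U\ne V(H')$. By Lemma \ref{lem:critical}, $P'[U]$ is irreducible and $H'[U]$ is connected. By Theorem \ref{thm:thomassen}, $U$ contains a vertex of value at most $2$. This vertex is outer in $H'$, so $U$ is rooted. By Observation \ref{obs:inherit}, both $P'[U]$ and $P'/U$ are now valid and irreducible. Each has fewer vertices than $P$, and hence has potential at least $16$. Apply Lemma \ref{lem:p} (1).
\end{proof}

In particular, $P$ is critical, and so $\deg_H(v)\ge f(v)$ for every vertex $v$.

\subsection{Vertices of Value Two}

Let $X$ be the set of vertices of value $2$ in $P$.

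\begin{claim}\label{cl:X}
Every vertex has value at least $2$. The set $X$ is independent, and each of its vertices has degree two or three.
\end{claim}
\begin{proof}
We use Lemma \ref{lem:p} (2) together with (\ref{eq:w}) and (\ref{eq:ind}). If $f(v)\le 1$, or if $f(v)=2$ and $\deg_H(v)\ge 4$, then $p(P)\ge p(P/v)\ge 16$, a contradiction. Since $\deg_H\ge f$, this proves everything except independence. It also shows that $H$ has minimum degree at least two, so $n(P)\ge 3$.

Suppose that $x,x'\in X$ are adjacent. Then $x'$ has value $1$ in $P/x$, and so
\[
p(P)\ge p(P/x)-4\ge p(P/\{x,x'\})+5-4\ge 17,
\]
a contradiction.
\end{proof}

Since $X$ is independent and $H$ has an edge, $X\ne V(H)$. The pair $P/X$ is valid and not colourable, so by Theorem \ref{thm:thomassen} it has a vertex $y$ with $f_X(y)\le 2$. Fix such a vertex. Then
\begin{equation}\label{eq:y}
f(y)\in\{3,4,5\},\quad\text{and $y$ has at least $f(y)-2$ neighbours in $X$.}
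\end{equation}

\subsection{Saving a Colour}

As $P$ is not colourable, we may fix a correspondence assignment $(L,M)$, with $|L(v)|\geq f(v)$ for all $v$, for which $H$ has no colouring. After discarding surplus colours, we may assume that $|L(v)|=f(v)$ for all $v$. Say that a set $S$ \emph{saves} a vertex $z\notin S$ if some $(L,M)$-colouring of $H[S]$ leaves $z$ with more than $f_S(z)$ available colours.

\begin{claim}\label{cl:save}
If a nonempty rooted set $S$ saves $z$, then $p(P/S)\ge 27$. If in addition $\deg_H(z)=f(z)$, then $p(P/S)\ge 32$.
\end{claim}
\begin{proof}
The pair $P/S$ is valid and irreducible, so by Claim \ref{cl:split} we may assume it is critical. Obtain $P^+$ from $P/S$ by increasing the value of $z$ by one. Since $f_S(z)<|L(z)|\le 5$, the pair $P^+$ is valid. It is not colourable, as otherwise the colouring of $H[S]$ that saves $z$ would extend to $H$. Increasing a value preserves colourability, so $P^+$ is critical as well.

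By Lemma \ref{lem:critical} and the choice of $P$, we get $p(P/S)=p(P^+)+11\ge 27$. Lemma \ref{lem:critical} also gives $\deg_{H-S}(z)\ge f_S(z)+1$, that is, $\deg_H(z)\ge f(z)+1$. So the additional hypothesis cannot hold when $P/S$ is critical.
\end{proof}

\begin{claim}\label{cl:five}
$f(y)\ne 5$.
\end{claim}
\begin{proof}
Suppose that $f(y)=5$. By (\ref{eq:y}), $y$ has three neighbours in $X$, and they have six colours between them. Either one of these six conflicts with no colour of $y$, or two of them conflict with the same colour of $y$. In the latter case the two belong to different vertices, since the conflicts along an edge form a matching. In both cases two of the three neighbours, say $x_1$ and $x_2$, can be given colours that together make at most one colour of $y$ unavailable. As $x_1$ and $x_2$ are nonadjacent, this shows that $S=\{x_1,x_2\}$ saves $y$. Two applications of Lemma \ref{lem:p} (2), followed by Claim \ref{cl:save}, give $p(P)\ge p(P/S)-4-4\ge 19$, a contradiction.
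\end{proof}

We can now finish the proof. Among the neighbours of $y$ in $X$, let $x$ have the smallest degree. If $f(y)=3$, put $S_0:=\emptyset$. If $f(y)=4$, use (\ref{eq:y}) to choose a second neighbour $x'\in X$ of $y$, and put $S_0:=\{x'\}$. Let $S:=S_0\cup\{y\}$. This set is rooted, as its vertices have value at most $4$.

Colour $S_0$ arbitrarily. At least three colours of $y$ remain available, and at most two of them conflict with a colour of $x$. Give $y$ one that does not. Since $x$ has no neighbour in $S_0$, both colours of $x$ are still available, whereas $f_S(x)=1$. Hence $S$ saves $x$.

In $P/S_0$, the vertex $y$ has value $3$ and degree at least three, and $x$ has the same degree as in $H$. We apply Lemma \ref{lem:p} (2) first to $x'$, if it is defined, and then to $y$.

If $\deg_H(x)=2$, then the second part of Claim \ref{cl:save} applies, and
\[
p(P)\ \ge\ p(P/S_0)-4\ \ge\ p(P/S)-12-4\ \ge\ 32-16\ =\ 16.
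\]
If $\deg_H(x)=3$, then $x'$, if defined, also has degree three by the choice of $x$. Moreover, $y$ has a neighbour of degree three in $P/S_0$, namely $x$. Therefore
\[
p(P)\ \ge\ p(P/S_0)-1\ \ge\ p(P/S)-12+2-1\ \ge\ 27-11\ =\ 16.
\]
Both cases contradict $p(P)<16$. This proves Theorem \ref{thm:potential}. \qed

%======================================================================
\section{Implications}\label{sec:implications}
%======================================================================

We first combine Theorem \ref{thm:potential} with Euler's formula.

\begin{cor}\label{cor:euler}
If $P=(H,f)$ is a valid irreducible pair with $n$ vertices, of which $k$ are outer, then
\[
n+k\le 11\,\defc(P)-19.
\]
\end{cor}
\begin{proof}
If $n=1$, then the vertex has value at most $0$, so $\defc(P)\ge 2$ and the inequality holds. Suppose $n\ge 2$. Adding a vertex adjacent to all outer vertices of $H$ gives a planar graph, so $|E(H)|+k\le 3(n+1)-6$. Equivalently, $m(P)\ge\defc(P)+k+3$. By Theorem \ref{thm:potential},
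\[
16\le 12\,\defc(P)-n-m(P)\le 11\,\defc(P)-n-k-3.\qedhere
\]
\end{proof}

The next lemma produces irreducible pairs from critical graphs.

\begin{lemma}\label{lem:pair}
Let $(L,M)$ be a correspondence assignment for a graph $G$, and let $W$ be a nonempty set of vertices with lists of size at least five. Suppose that
\begin{enumerate}
\item[(a)] $G[W]$ is drawn in the plane so that every vertex with a neighbour outside $W$ is outer, and
\item[(b)] for every nonempty $R\subseteq W$, some $(L,M)$-colouring of $G-R$ does not extend to $G$.
\end{enumerate}
Put $f(v):=5-|N_G(v)\setminus W|$. Then $P=(G[W],f)$ is valid and irreducible, and exactly $\defc(P)+3|W|$ edges of $G$ have at least one end in $W$.
\end{lemma}
\begin{proof}
Validity follows from (a). The edge count holds because $m(P)$ is the number of edges with exactly one end in $W$. Let $S\subsetneq W$ and $R=W\setminus S$. The colouring given by (b) leaves each $v\in R$ at least $5-|N_G(v)\setminus R|=f_S(v)$ available colours, and $G[R]$ cannot be coloured from them. So $P/S$ is not colourable.
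\end{proof}

Suppose that $G$ is a $C$-critical plane graph with outer cycle $C$, and that its set $W$ of internal vertices is nonempty and has lists of size at least five. Then (a) holds, since $C$ lies in the outer face of $G[W]$. For (b), take a colouring of $C$ that extends to $G-R$ but not to $G$, and use its extension to $G-R$. We call the resulting pair $P$ the \emph{interior pair} of $G$. The edge count in Lemma \ref{lem:pair} shows that $\defc(P)\le\defc(G)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be the interior pair of $G$. It has $n=v(G)$ vertices; let $k$ of them be outer, and put $D:=\defc(G)$. A face of $G$ incident with a vertex of $C$ is contained in the outer face of $G-V(C)$, so $b(G)\le q(G)\le k\le n$. By Corollary \ref{cor:euler},
\[
n+k\le 11D-19=14+11(D-3).
\]
Since $n\ge 2$, we also have $k\ge 2$. Thus $11D\ge 23$, and so $D\ge 3$.

Put $\delta:=\alpha+\varepsilon/2$. Then $14\delta\le\gamma$ by (I2), and $20\delta\le 1$ by (I2) and (I3). By (I1),
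\[
\delta(n+k)-(\varepsilon n+2\alpha k)=(\alpha-\varepsilon/2)(n-k)\ge 0.
\]
It follows that
\[
\varepsilon\,v(G)+\alpha\bigl(b(G)+q(G)\bigr)\le\delta(n+k)\le 14\delta+11\delta(D-3)\le\gamma+D-3,
\]
which is the required inequality.
\end{proof}

For the last two proofs, we note that every plane graph $G$ with outer cycle $C$ satisfies
\begin{equation}\label{eq:defC}
\defc(G)\le |V(C)|-3.
\end{equation}
Indeed, adding a vertex adjacent to all of $C$ shows that $|E(G)|+|V(C)|\le 3(v(G)+|V(C)|+1)-6$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We may assume that $G'$ has an internal vertex. If $C\subseteq G''\subsetneq G'$, then by minimality some colouring of $C$ extends to $G''$ but not to $G$, and hence not to $G'$. So $G'$ is $C$-critical. Corollary \ref{cor:euler}, applied to its interior pair, and (\ref{eq:defC}) give $v(G')\le 11\,\defc(G')\le 11|V(C)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
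Let $G$ be an embedded graph that is critical for 5-correspondence colouring. Consider a closed curve that bounds an open disk $\Delta$ and meets $G$ only in vertices, $N$ times in all. Suppose the set $W$ of vertices in $\Delta$ is nonempty. Identifying $\Delta$ with the plane gives condition (a) of Lemma \ref{lem:pair}. Condition (b) holds because $G-R$ has a colouring and $G$ has none. By Corollary \ref{cor:euler}, the resulting pair $P$ satisfies $0<|W|\le 11\,\defc(P)$.

Cut the surface along the curve, making one copy of a vertex for each time the curve visits it, and keep only the edges with an end in $W$. This gives a simple graph in a closed disk, with $N$ vertices on the boundary, $|W|$ vertices inside, and $\defc(P)+3|W|$ edges. A planar graph on at most $|W|+2$ vertices has at most $3|W|$ edges, so $N\ge 3$. We may therefore join the boundary vertices into an outer cycle of length $N$. Now (\ref{eq:defC}) gives $\defc(P)\le N-3$, and so $|W|\le 11(N-3)$.
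\end{proof}

\end{document}
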